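\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}{Claim}
\theoremstyle{remark}
\newtheorem*{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ch}{\mathrm{ch}}

\title{Seven Colors for Tilings of the Plane without Slack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The chromatic number of the plane is now known to be 6 or 7. The natural way
to attempt a 6-coloring is to use tiles of diameter at most 1, with tiles of
the same color at distance at least 1. In 1999, Thomassen proved that this is
impossible when both inequalities are strict. However, the best partial
6-colorings, which cover more than $99.98\%$ of the plane, leave no such slack.
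We prove that seven colors are still needed when equality is allowed in both
conditions, provided that no edge of the tiling has its two ends at distance
exactly 1. Edges may be arcs of unit circles, and any number of tiles may meet
at a point. Without the proviso, we show that in a 6-colored tiling at least
four fifths of the edges, asymptotically, must be arcs of unit circles.
\end{abstract}
\maketitle

\section{Introduction}

How many colors are needed for the points of the plane, if points at distance
1 must be colored differently? Nelson asked this in 1950, and the answer is
denoted $\chi(\R^2)$. For nearly seventy years, all that was known was
$4\le\chi(\R^2)\le7$. Cranston and Rabern~\cite{CR} studied the fractional
version of the problem, and used tilings and discharging to prove
$\chi_f(\R^2)\ge\frac{76}{21}$.

Much has happened since. Matolcsi, Ruzsa, Varga, and Zs\'amboki~\cite{MRVZ}
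raised the fractional bound to 4, and D\'ucz and Varga~\cite{DV} showed that
$\chi_f(\R^2)>4$. De Grey~\cite{dG} proved $\chi(\R^2)\ge5$ in 2018, and a 2026
preprint of OpenAI~\cite{OAI} proves $\chi(\R^2)\ge6$. What remains of Nelson's
question is whether six colors suffice.

The upper bound of 7 comes from a tiling by hexagons, so a tiling is the first
place to look for a 6-coloring. In this paper, a \emph{tiling} is a locally
finite family of closed topological discs, called \emph{tiles}, that cover the
plane and have disjoint interiors, such that any two tiles are disjoint or meet
in a point or an arc (see~\cite[Chapter~3]{GS}). These arcs are the
\emph{edges}. A \emph{vertex} is a point in at least three tiles, and its
\emph{degree} is the number of tiles containing it. The boundary of each tile
is a cycle of at least three edges.

A coloring of the tiles is \emph{proper} if each tile has diameter at most 1,
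and distinct tiles of the same color are at distance at least 1. Any finite set
of points can be translated off the edges. So, by the de Bruijn--Erd\H{o}s
theorem~\cite{dBE}, a properly 6-colored tiling would prove $\chi(\R^2)=6$.

Woodall~\cite{Wo} and Townsend~\cite{To} showed that colorings by regions need
six colors. Thomassen~\cite{Th} showed that seven are needed if all diameters
are less than 1 and all distances between like-colored tiles are greater than
1. Voronov~\cite{Vo} proved that seven colors are needed when a whole interval
of distances is forbidden. Sokolov and Voronov~\cite{SV} proved the same for
polygonal maps, and for maps with no unit arcs and all degrees equal to 3.

None of these seven-color theorems allows unit arcs whose centers are points
where four tiles meet. There is reason to worry about such tight
configurations. By using all the room that the two inequalities allow,
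Pritikin~\cite{Pr} properly 6-colored all but about $1/6197$ of the plane, and
Parts~\cite{Pa} shrank the uncolored part further. Our main result allows these
configurations.

\begin{thm}\label{main}
If no edge of a tiling has its two ends at distance exactly 1, then every
proper coloring of the tiling uses at least seven colors.
\end{thm}

The hexagonal coloring shows that seven is best possible. In a properly colored
tiling the ends of an edge are always at distance at most 1, so the hypothesis
excludes only the extreme case. We could not remove it. Even without it, the
theorem would not prove $\chi(\R^2)=7$, since a coloring need not come from a
tiling. Also, the maps in~\cite{SV} may have like-colored regions closer than
1, so neither that result nor ours contains the other.

We start from Thomassen's use of Euler's formula. Studying the unit circle
about a point where three colors meet is also an old idea~\cite{Wo,To,Vo}.
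Finishing by discharging among a short list of tiles is in the spirit
of~\cite{CR}.

\section{A First Bound}

In this section we prove a restriction that holds for all tilings. From now on,
suppose we have a tiling that is properly colored with $0,\dots,5$.

Two tiles are \emph{neighbors} if they share an edge, and \emph{corner
neighbors} if they share only a vertex. A tile \emph{sees} the color of each
neighbor \emph{across} their common edge, and sees the color of each corner
neighbor \emph{at} their common vertex. Let $d(R)$ be the number of edges of a
tile $R$. A vertex is \emph{trivalent} if it has degree 3, and \emph{big}
otherwise. The tiles at a vertex have distinct colors, so all degrees are at
most 6. A tile has $k-3$ corner neighbors at a vertex of degree $k$.

If $R$ sees the same color at a vertex $x$ and across an edge $e$, then we say
that $R$ \emph{claims} $e$ from $x$.

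\begin{lem}\label{basic}
Let $R$ be a tile.
\begin{enumerate}
\item[(a)] The neighbors of $R$ have distinct colors. Hence $d(R)\le5$.
\item[(b)] If $R$ claims $e$ from $x$, then $e$ is an arc of the unit circle
about $x$.
\item[(c)] If $R$ sees the same color at two vertices, then they are at
distance 1.
\item[(d)] No edge is claimed twice.
\end{enumerate}
\end{lem}
\begin{proof}
Let $B$ and $B'$ be distinct tiles of one color, and let $p\in R\cap B$ and
$q\in R\cap B'$. Then $|p-q|\le1$ and $|p-q|\ge1$. This proves (b) and (c). It
also proves (a), since an arc cannot lie on two different unit circles.

For the same reason, two claims on $e$ must be made from the same vertex $x$,
and hence by the two different tiles containing $e$. But these tiles meet only
in $e$, and $x\notin e$. This proves (d).
\end{proof}

Let $\T_\rho$ be the set of tiles that meet the disc of radius $\rho$ about the
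origin. By area, $|\T_\rho|\ge\rho^2$. A set of diameter less than 1 meets at
most six tiles. So only $O(\rho)$ tiles lie within any fixed distance of the
boundary of this disc.

Give each corner neighbor of $R$ the weight $4/k$, where $k$ is the degree of
the common vertex. Let $w(R)$ be the sum of these weights.

\begin{lem}\label{euler}
We have $\sum_{R\in\T_\rho}\bigl(12-2d(R)-w(R)\bigr)=O(\rho)$.
\end{lem}
\begin{proof}
A vertex of degree $k$ contributes $4-12/k$ to $w(R)$. So the term for $R$
equals $12-6d(R)+\sum_x12/\deg(x)$, where $x$ runs over the vertices of $R$.

The boundaries of the tiles in $\T_\rho$ form a connected plane graph, with $V$
vertices, $E$ edges, and $F$ faces. All but $O(\rho)$ of its faces are tiles of
$\T_\rho$. All but $O(\rho)$ of its vertices and edges lie only in such tiles.
Hence the sum is $12(F-E+V)+O(\rho)$, and Euler's formula applies.
\end{proof}

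When all diameters are less than 1, no tile sees a color twice, so every term
in Lemma~\ref{euler} is at least 2. This contradiction is essentially
Thomassen's proof. In general, the same count shows that claims must be very
common.

\begin{thm}\label{fourfifths}
In a properly 6-colored tiling, the fraction of the edges of tiles in $\T_\rho$
that are claimed is at least $\frac45-O(1/\rho)$. Each claimed edge is an arc
of a unit circle centered at a big vertex.
\end{thm}
\begin{proof}
Let $c(R)$ be the number of edges that $R$ claims. We will show that
\begin{equation}\label{w}
w(R)-c(R)\le\tfrac{12}5\bigl(5-d(R)\bigr).
\end{equation}
This gives $12-2d(R)-w(R)\ge\frac25d(R)-c(R)$. Each edge lies on two tiles and
is claimed at most once, so the theorem follows from Lemma~\ref{euler}.

Call a corner neighbor of $R$ \emph{free} if no neighbor of $R$ has its color.
Consider a big vertex at which $R$ has $f$ free corner neighbors, so
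$f\le5-d(R)$. Its contribution to $w(R)-c(R)$ is $f$, $f-\frac25$, or $f-1$,
according as its degree is 4, 5, or 6. If $d(R)=5$, then~\eqref{w} is
immediate. If $d(R)=3$, then each vertex contributes at most $\frac85$, so
again~\eqref{w} holds.

Let $d(R)=4$. All free corner neighbors have one color, so by
Lemma~\ref{basic}(c) there are at most three. Thus~\eqref{w} can fail only if
they occur at three consecutive vertices, two of degree 4 and one of degree 4
or 5. Two neighbors of $R$ contain each vertex of $R$. A corner neighbor there
shares an edge with both of them if the degree is 4, and with one of them if
the degree is 5. Hence some neighbor of $R$ shares edges with the free corner
neighbors at both the middle vertex and an adjacent vertex. This contradicts
Lemma~\ref{basic}(a).
\end{proof}

\section{Seven Colors}

Counting alone will not prove Theorem~\ref{main}. A tile with five edges and
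two vertices of degree 4 can contribute 0 in Lemma~\ref{euler}, and a tile with
more such vertices contributes a negative amount. So we need more geometry.
Throughout this section, we assume that no edge has its ends at distance 1.

A \emph{pentagon}, \emph{quadrilateral}, or \emph{triangle} is a tile with 5,
4, or 3 edges. We use the next lemma, and Lemma~\ref{basic}, so often that we
usually do not cite them.

\begin{lem}\label{rules}
The following statements hold.
\begin{enumerate}
\item[(a)] Each big vertex of a pentagon has degree 4, and from it the pentagon
claims the opposite edge. There are no other claims.
\item[(b)] No tile sees the same color at two adjacent vertices. So a
quadrilateral has no two adjacent big vertices, and a quadrilateral or triangle
has at most two corner neighbors.
\end{enumerate}
\end{lem}
\begin{proof}
If $R$ claims $e$ from $x$, then both ends of $e$ are at distance 1 from $x$.
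So neither is equal or adjacent to $x$. Thus $R$ is a pentagon and $e$ is
opposite $x$. A pentagon sees all five other colors across its edges, so each
of its corner neighbors gives a claim. This proves (a).

The first statement in (b) follows from Lemma~\ref{basic}(c). The rest follows
since, by (a), a quadrilateral has only one color available for its corner
neighbors, and a triangle has only two.
\end{proof}

In particular, a vertex of degree greater than 4 has degree 5 and lies only on
triangles.

\subsection{Covering a Circle}

Fix a trivalent vertex $y$. Let $Y$ be the union of its three tiles, and let
$D$ be the closed unit disc about $y$. Then $Y$ is a closed topological disc
inside $D$. Call a tile \emph{outer} if its color does not appear at $y$. Every
tile that meets the interior of $D$, other than the three at $y$, is outer. By
Lemma~\ref{basic}(a), each edge of $\partial Y$ lies on an outer tile, and each
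outer tile has at most two outer neighbors.

Each tile meets $\partial D$ within an arc of at most $60^\circ$. So a long arc
of $\partial D$ needs many tiles. The next lemma turns this into a statement
about the tiles that touch $Y$.

\begin{lem}\label{ring}
Let $z,z'$ be distinct points of $Y\cap\partial D$. Let $P$ and $\sigma$ be the
counterclockwise arcs from $z$ to $z'$ of $\partial Y$ and $\partial D$.
Suppose that exactly $k$ outer tiles meet $P\setminus\{z,z'\}$, and that they
form a connected set under the neighbor relation. Then the angle of $\sigma$ is
at most $60^\circ\cdot\max\{k,3\}$. If $k=1$, then it is at most $60^\circ$.
\end{lem}
\begin{proof}
First consider an arc $\gamma$ inside one outer tile, with both ends on
$\partial D$. It avoids $y$ and lies within distance 1 of one of its ends. So
it lies in an open half-plane whose boundary passes through $y$. Hence the
change of argument about $y$ along $\gamma$ is at most $60^\circ$ in absolute
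value. Since $P$ and $\sigma$ are homotopic in $\R^2\setminus\{y\}$, this
settles the case $k=1$.

Let $\B$ be our set of $k$ tiles. Call a component of
$\operatorname{int}(D)\setminus Y$ a \emph{pocket} if it lies between $P$ and
$\sigma$. Each pocket is a Jordan domain, bounded by a subarc of $P$ and a
subarc of $\sigma$. Each point of $\sigma$ lies on $P$ or on the boundary of a
pocket. The tiles that meet a given pocket are outer, are connected under the
neighbor relation, and include a member of $\B$.

Suppose some pocket contains a vertex. This vertex lies on exactly three tiles,
which are outer and pairwise neighbors. They have no other outer neighbors.
Hence they include all of $\B$, and all tiles that meet any pocket. So they
cover $\sigma$, which therefore has angle at most $180^\circ$.

Suppose instead that no pocket contains a vertex. Let $s$ be a point of
$\sigma$ outside $\bigcup\B$, and let $\Delta$ be the pocket with $s$ on its
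boundary. Within $\Delta$, the boundary of $\bigcup\B$ separates points close
to $s$ from points close to an interior point of an edge of $P$. Since $\Delta$
is homeomorphic to the plane, some single component $\gamma$ of this boundary
in $\Delta$ separates them (see~\cite{Ne}).

As $\Delta$ contains no vertex, $\gamma$ is a subarc of the edge between some
$B\in\B$ and some outer tile $L\notin\B$, and its ends are on
$\partial\Delta$. Since $L$ misses $P\setminus\{z,z'\}$, both ends are on
$\sigma$, and $s$ lies between them. By the first paragraph, this part of
$\sigma$ has angle at most $60^\circ$. So $s$ lies in the shortest arc of
$\partial D$ that contains $B\cap\partial D$. Thus $\sigma$ is covered by at
most $k$ arcs, each of angle at most $60^\circ$.
\end{proof}

We apply Lemma~\ref{ring} when one tile claims two edges at $y$. For a tile $X$
at $y$, let $o(X)=3$ if $X$ is a quadrilateral whose vertex opposite $y$ is
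big. Otherwise let $o(X)=d(X)-2$.

\begin{lem}\label{apex}
Let $y$ be a trivalent vertex with tiles $R,X,X'$, where $R$ is a pentagon
whose edge opposite $y$ has two big ends. Let $j$ be the number of trivalent
vertices adjacent to $y$. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] $o(X)+o(X')\ge4+j$.
\item[(ii)] One of $X,X'$ claims the edge $X\cap X'$, and the edge that this
tile shares with $R$ has a big end.
\end{enumerate}
\end{lem}
\begin{proof}
Let $pq$ be the edge of $R$ opposite $y$. From $p$ and $q$, the tile $R$ claims
its two edges at $y$. So $p,q\in\partial D$. Since $|p-q|<1$, the case $k=1$ of
Lemma~\ref{ring} shows that $pq$ corresponds to an arc of angle less than
$60^\circ$. Let $P$ be the rest of $\partial Y$. It corresponds to an arc of
angle more than $300^\circ$.

We count the outer tiles that meet $P\setminus\{p,q\}$. The path $P$ has 2
edges of $R$, $d(X)-2$ edges of $X$, and $d(X')-2$ edges of $X'$. At each of
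the $j$ trivalent vertices adjacent to $y$, two consecutive edges lie on the
same outer tile. A tile without an edge on $P$ can touch $P\setminus\{p,q\}$ in
only three ways.
\begin{enumerate}
\item It lies at a big vertex opposite $y$ in a quadrilateral. This tile is
outer, and $o$ counts it.
\item It lies at a vertex of degree 5 at the end of $X\cap X'$. This tile is
outer, and $X$ and $X'$ are triangles.
\item It lies at a big vertex $s$, not adjacent to $y$, of a pentagon $X$ or
$X'$. This pentagon claims an edge at $y$ from $s$. That edge must be
$X\cap X'$, since $R$ claims the other two. So there is at most one such $s$.
\end{enumerate}

Suppose (3) does not occur. Then the outer tiles along $P$ form a connected
set, so by Lemma~\ref{ring} there are at least 6 of them. In case (2) there
would be at most 5. So $2+o(X)+o(X')-j\ge6$, which is (i).

Suppose (3) occurs, say for $X$. Then $\partial X$ contains consecutive
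vertices $y,p',s$, where $yp'=R\cap X$. By symmetry, $p'$ is adjacent to $p$.
If $p'$ is big, then (ii) holds. Otherwise, the part of $P$ from $p$ to $s$
lies on one outer tile. Since $s\in\partial D$, this part corresponds to at
most $60^\circ$. So the part from $s$ to $q$ corresponds to more than
$240^\circ$. Applying Lemma~\ref{ring} to it gives $1+o(X)+o(X')-j\ge5$, which
is again (i).
\end{proof}

\subsection{The Eight Pentagons}

Up to symmetry, the big vertices of a pentagon can be placed in eight ways.
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
T1:& none & T5:& three, not consecutive\\
T2:& one & T6:& three, consecutive\\
T3:& two, not adjacent & T7:& four\\
T4:& two, adjacent & T8:& five
\end{tabular}
\end{center}
We picture a T4 as a house. Its \emph{base} joins the two big vertices, its
\emph{walls} are the two edges next to the base, and its \emph{roofs} are the
two remaining edges. A house claims both of its roofs. We now determine the
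surroundings of every house, and then show that T6 does not occur.

\begin{lem}\label{house}
Let $H$ be a T4 with base $pq$.
\begin{enumerate}
\item[(a)] The neighbor across each roof of $H$ is a T2. It claims the edge
that it shares with the neighbor across the adjacent wall.
\item[(b)] Suppose the neighbor across the base is a pentagon $R$ with
consecutive vertices $q,p,g$, where $g$ is trivalent. Then the neighbor of $R$
across $pg$ is a triangle whose only big vertex is $p$.
\end{enumerate}
\end{lem}
\begin{proof}
Let the vertices of $H$ be $p,p',y,q',q$, in order. Let its neighbors across
$pp'$, $p'y$, $yq'$, $q'q$ be $W,X,X',W'$. Name the colors so that $H$ has
color 1, the tiles $W,X,X',W'$ have colors $3,2,5,4$, and the neighbor across
the base has color 0. The corner neighbor $G$ of $H$ at $p$ has color 5.

(a) Apply Lemma~\ref{apex} at $y$. Since $p'$ and $q'$ are trivalent, (ii)
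fails and $j\ge2$. So $o(X)=o(X')=3$, and the other end $v$ of $X\cap X'$ is
big. A quadrilateral has no adjacent big vertices, so $X$ and $X'$ are
pentagons.

Let the vertices of $X$ be $y,p',s,m,v$. From $v$, the tile $X$ claims
$p's=X\cap W$. Likewise $X'$ claims $X'\cap W'$, so $X'$ sees 4 at $v$. Hence
$X$ sees 4 across $mv$, which leaves only color 0 across $sm$. The vertex $m$
is trivalent, since $H$ already claims $yp'$.

Suppose $s$ is big. Then $X$ sees 5 at $s$. So $W$ sees 0 at $s$, and sees 5
across an edge ending at $s$. But $W$ also sees 0 at $p$, and sees 5 across an
edge ending at $p$. So $p$ and $s$ are adjacent on $W$, which contradicts
Lemma~\ref{rules}(b). Thus $s$ is trivalent, and $X$ is a T2. The argument for
$X'$ is symmetric.

(b) Now $W$ sees 0 both at $p$ and across an edge ending at $s$. So $W$ is a
pentagon, say with vertices $p,p',s,t,u$. It sees $1,2,0,5$ across
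$pp',p's,st,up$, so it sees 4 across $tu$. The vertex $u$ is trivalent, since
$X$ already claims $p's$. So $G$ sees 4 across an edge ending at $u$.

The pentagon $R$ sees 4 at $q$. So it sees 4 across the edge opposite $q$,
which ends at $g$. Since $g$ is trivalent, $G$ also sees 4 across an edge
ending at $g$. Hence this edge is $gu$, and $G$ is the triangle $pgu$.
\end{proof}

\begin{lem}\label{noT6}
No tile is a T6.
\end{lem}
\begin{proof}
Suppose $R$ has vertices $m,a,a',b',b$, in order, of which $b,m,a$ are big. Say
$R$ has color 0 and sees $1,2,3,4,5$ across $ma,aa',a'b',b'b,bm$. Let $A,X,B$
be its neighbors of colors $2,3,4$. Note that $R$ claims its edges with all
three. Let $A\cap X=a'v$ and $B\cap X=b'v'$. There is a symmetry that swaps $A$
with $B$, color 1 with 5, and color 2 with 4.

The tile $R$ sees 4 at $a$. So $A$ sees 1 at $a$, and sees 4 across its other
edge $ag$ at $a$. If $A$ is a pentagon, then we call its vertices $a',a,g,n,v$.
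In that case $A$ sees 1 across $nv$, hence 5 across $gn$. Also $n$ is
trivalent, since $R$ claims $aa'$. If $A$ is not a pentagon, then $o(A)\le2$
at $a'$, since a quadrilateral cannot have both $a$ and $g$ big.

\smallskip
\emph{If $A$ is a pentagon, then $v$ is trivalent.} Otherwise $A$ sees 4 at
$v$. This corner neighbor is a neighbor of $X$, so it is $B$. Thus $v=v'$ and
$X$ is a triangle. The fourth tile at $v$ has color 1, and it is a neighbor of
$B$. If $B$ were a pentagon, then by symmetry this tile would have color 5. So
neither $B$ nor $X$ is a pentagon, and $o(B)+o(X)\le3$ at $b'$. This
contradicts Lemma~\ref{apex}.

\smallskip
\emph{Alternative (ii) of Lemma~\ref{apex} fails at $a'$.} Since $b'$ is
trivalent, (ii) could only hold with $A$ claiming $a'v$. Then $A$ is a pentagon
with $g$ big, so it is a T4 with wall $aa'$ and roof $a'v$. By
Lemma~\ref{house}(a), $X$ claims $a'b'$. But $R$ already claims this edge.

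\smallskip
\emph{The tile $A$ is a pentagon.} Otherwise (i) forces $o(A)=2$, $o(X)=3$, and
$j=1$ at $a'$. So $A$ is a quadrilateral $a',a,g,v$ with $v$ big. Since $v$ is
big and $o(X)=3$, the tile $X$ is a pentagon. It sees 4 at $v$. Thus $A$ sees 4
across both $ag$ and $gv$, which is impossible.

\smallskip
By symmetry, $A$ and $B$ are both pentagons, and $v$ and $v'$ are trivalent. So
$X$ has a neighbor $U$ of color 1 containing $v$, and a neighbor $V$ of color 5
containing $v'$. Hence $X$ is a pentagon, say with vertices $a',b',v',m',v$.
The vertex $m'$ is trivalent, since $R$ claims $a'b'$.

Now $U$ has consecutive trivalent vertices $n,v,m'$. It sees 5 across an edge
ending at $n$ and across an edge ending at $m'$. So $U$ is a triangle with
neighbors $A,X,V$, and $V$ is the neighbor of $A$ across $gn$. By symmetry, $V$
is a triangle with neighbors $B,X,U$. This list omits $A$, a contradiction.
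\end{proof}

\subsection{Discharging}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose the tiling is properly 6-colored. Let $q(R)$ be the number of corner
neighbors of $R$, and give $R$ the charge
\[
\ch(R)=12-2d(R)-q(R).
\]
Since $w(R)\le q(R)$, Lemma~\ref{euler} shows that the total charge on
$\T_\rho$ is at most $O(\rho)$. We will redistribute charge to show that this
total is at least a positive constant times $\rho^2$.

A pentagon starts with 2 minus its number of big vertices. A quadrilateral
starts with at least 2, and a triangle with at least 4. Call an edge
\emph{heavy} if both of its ends are big. We use three rules.
\begin{enumerate}
\item[(R1)] Each T4 takes $\frac12$ from the neighbor across each of its roofs.
\item[(R2)] A tile that claims a heavy edge takes 1 from the neighbor across
it if that neighbor is a T4, and takes 3 from it otherwise.
\item[(R3)] A triangle with exactly one big vertex gives 2 to each pentagonal
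neighbor that contains this vertex.
\end{enumerate}

\begin{cl}\label{cl1}
Each T2, T3, and T4 ends with charge at least 0. Every other tile ends with
charge at least 1.
\end{cl}
\begin{proof}
A tile pays by (R2) only across a heavy edge that it does not itself claim.

Suppose a pentagon $R$ claims a heavy edge $qp$, and the vertex $g$ following
$p$ on $R$ is trivalent. Then $R$ receives at least 3 across $qp$ and $pg$
together. Indeed, either it gets 3 across $qp$, or the neighbor across $qp$ is
a T4. In the second case it gets 1 across $qp$, and it gets 2 across $pg$ by
Lemma~\ref{house}(b) and (R3). We use this for T5 and T7.

\textbf{Triangle:} With two big vertices, it has one heavy edge and ends with
at least $4-3=1$. If it pays by (R3), then its big vertex has degree 4, so it
ends with at least $5-2(2)=1$. Otherwise it pays nothing.

\textbf{Quadrilateral or T1:} It has no heavy edge and pays nothing, so it ends
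with at least 2.

\textbf{T2:} It has three edges with two trivalent ends, and it claims the
middle one. So at most two are roofs of houses, and it ends with at least
$1-2(\frac12)=0$.

\textbf{T3:} It starts with 0 and pays nothing.

\textbf{T4:} It ends with at least $0+2(\frac12)-1=0$.

\textbf{T5:} It claims its only heavy edge, and ends with at least $-1+3=2$.

\textbf{T6:} There are none, by Lemma~\ref{noT6}.

\textbf{T7:} It has three consecutive heavy edges, and claims the first and the
last. Each of these two is followed by its own edge to the trivalent vertex. So
the tile ends with at least $-2+2(3)-3=1$.

\textbf{T8:} It claims all five edges, and ends with at least $-3+5(1)=2$.
\end{proof}

Call a tile \emph{rich} if it ends with charge at least 1.

\begin{cl}\label{cl2}
From every tile we can reach a rich tile in at most three steps between
neighbors.
\end{cl}
\begin{proof}
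If a T4 is not rich, then its base is claimed by a T5, T7, or T8, which is
rich. If a T2 is not rich, then it has a T4 as a neighbor. So it suffices to
show that each T3 has a neighbor that is not a T3.

Let $R$ be a T3, and let $yt$ be its edge with two trivalent ends. Let $R'$ be
the neighbor across $yt$, and let $R''$ be the third tile at $y$. Suppose both
are copies of T3. Write $R\cap R''=yu$ and $R'\cap R''=yu'$. A T3 has no three
consecutive trivalent vertices, so $u$ and $u'$ are big.

Let $\alpha$ be the color of the third tile at $t$. Then $R$ sees $\alpha$
across its edge opposite $u$, so it sees $\alpha$ at $u$. Likewise $R'$ sees
$\alpha$ at $u'$. These corner neighbors are neighbors of $R''$ across edges
ending at $u$ and at $u'$. Since $R''$ is a pentagon, the two edges are
distinct. This contradicts Lemma~\ref{basic}(a).
\end{proof}

Each tile has at most five neighbors. So by Claims~\ref{cl1} and~\ref{cl2}, the
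final charge on $\T_\rho$ is at least $c\rho^2-O(\rho)$ for some constant
$c>0$. The rules move only $O(\rho)$ charge into or out of $\T_\rho$. For large
$\rho$, this contradicts our bound on the initial charge.
\end{proof}

\section{Other Colorings and Open Questions}

By Theorems~\ref{main} and~\ref{fourfifths}, a properly 6-colored tiling would
need an edge whose ends are at distance exactly 1, and most of its edges would
be unit arcs. Such an edge allows a tile to claim an edge other than the
opposite one, so Lemma~\ref{rules} fails and the list of tiles grows. The proof
of Lemma~\ref{ring} does not use our hypothesis on edges, so that lemma remains
available.

\begin{question}
Does Theorem~\ref{main} hold for every tiling?
\end{question}

A coloring by regions can also avoid distance 1 by placing two regions of one
color so close together that all distances between them are less than 1. Then
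Lemma~\ref{basic}(a) fails. Sokolov and Voronov~\cite{SV} handle this
possibility for the maps they consider, which have no unit arcs.

\begin{question}
Can the two approaches be combined, to show that every coloring of the plane by
a locally finite map needs seven colors?
\end{question}

Finally, \cite[Theorem~1.3]{OAI} shows that if the plane is 6-colorable, then
it has a measurable 6-coloring in which almost every pair of points at distance
1 gets two colors. To reach $\chi(\R^2)=7$ by this route, one would also need
to pass from such colorings to maps.

\end{document}
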